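\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pio}{\Pi^{\circ}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\frz}{\mathfrak{f}}
\newcommand{\hy}{\hat y}

\title[Cluster monomials restrict to positroid strata]{Cluster monomials restrict to positroid strata\\ \vspace{0.3cm}{\footnotesize -- and twists along weakly separated necklaces are Donaldson-Thomas --}}
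\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cluster structures on positroid strata are compatible with the closure order. If a cluster monomial on one stratum is regular along a smaller stratum, then it restricts to zero or to a cluster monomial, and compatible monomials stay compatible. We use this to extend the theorem of Casals, Le, Sherman-Bennett and Weng that the Muller-Speyer twist is Donaldson-Thomas. The twist along the boundary of a weakly separated relabeled plabic graph, on any stratum where its face labels do not vanish, is the Donaldson-Thomas transformation of a full subquiver of a seed. Finally, Demazure weaves yield the same restriction theorem for braid varieties and Richardson varieties of simply-laced type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article studies how the cluster structures on different positroid strata fit together. First, we show that restriction from a positroid variety to a smaller one sends cluster monomials to cluster monomials or to zero. Second, we apply this to twist maps, and extend the equality between the twist and the Donaldson-Thomas transformation from the Grassmann necklace of a stratum to the boundary of any weakly separated relabeled plabic graph. Third, we prove the restriction theorem for Richardson varieties, with weaves in place of plabic graphs.

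\subsection{Scientific Context}
The coordinate ring of a positroid stratum is a cluster algebra, and the target labels of a reduced plabic graph give an initial seed \cite{Sco,GL}. Many natural functions on the stratum are not cluster variables for this structure. The following three results explain how some of them are related to it.

\begin{itemize}
\item[(i)] Casals, Le, Sherman-Bennett and Weng \cite[Theorem B]{CLSBW} proved that the twist of Muller and Speyer \cite{MS} is the Donaldson-Thomas transformation. They deduced that source and target labels give quasi-equivalent cluster structures. Pressland \cite{Pre} proved this quasi-equivalence independently, and also showed that the twist is quasi-cluster.
\item[(ii)] M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite[Theorem 8.9]{MMSV} proved, using dimers, that each nonzero Pl\"ucker coordinate on a stratum is a cluster monomial.
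\item[(iii)] Fraser and Sherman-Bennett \cite{FSB} built further cluster structures and twist isomorphisms from relabeled plabic graphs. Their conjecture that these structures are quasi-equivalent was recently proved by Wu \cite{Wu}, using (ii) and categorification.
\end{itemize}

These results concern Pl\"ucker coordinates and their twists, and they compare strata only when the strata are isomorphic. Here we treat all cluster monomials, and strata of different dimensions.

\subsection{Main Results}
Frozen variables are inverted, so a cluster monomial may have negative frozen exponents. A family of cluster monomials is \emph{compatible} if its members are monomials in a single seed.

\begin{defn}\label{def:restrict}
Let $Y\subset X$ be irreducible varieties with $Y$ closed, each with a cluster structure on a dense open subset. We say that \emph{cluster monomials restrict from $X$ to $Y$} if the following hold for the cluster monomials of $X$ that are regular at the generic point of $Y$.
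\begin{itemize}
\item[(R1)] Each of them restricts to zero or to a cluster monomial of $Y$.
\item[(R2)] The nonzero restrictions of a compatible family are compatible.
\item[(R3)] Distinct monomials with nonzero restrictions have distinct restrictions.\hfill$\Box$
\end{itemize}
\end{defn}

For a positroid $\cP\subset\binom{[n]}{m}$, let $\Pi_\cP$ be the affine cone over its closed positroid variety. Let $\Pio_\cP\subset\Pi_\cP$ be the open stratum, with the target cluster structure.

\begin{mainthm}\label{thm:A}
Let $\cQ\subset\cP$ be positroids. Then cluster monomials restrict from $\Pi_\cP$ to $\Pi_\cQ$. In addition:
\begin{itemize}
\item[(i)] Every cluster of $\Pio_\cQ$ is the restriction of a compatible family of cluster monomials that are regular on $\Pi_\cP$.
\item[(ii)] Given any cluster of the Grassmannian, those of its variables that do not vanish on $\Pi_\cP$ restrict to cluster monomials of one seed of $\Pio_\cP$. They are part of a basis of the group of Laurent monomials of that seed. In particular, this holds for every weakly separated collection contained in $\cP$.\hfill$\Box$
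\end{itemize}
\end{mainthm}

Theorem \ref{thm:A} is proved in Section \ref{sec:restrict}. The theorem of \cite{MMSV} recalled above is the case of one Pl\"ucker coordinate, restricted from the Grassmannian. The proof uses none of the three results above.

We turn to twists. Let $\bG$ be a reduced plabic graph of rank $m$ with $n'>m$ boundary vertices. Write $\cR$ for its positroid, $I_F$ for the target label of a face $F$, and $(I_a)_{a\in[n']}$ for its Grassmann necklace.

\begin{defn}\label{def:relabel}
A map $\rho:[n']\to[n]$ is a \emph{weakly separated relabeling of $\bG$ in $\cP$} if:
\begin{itemize}
\item[(a)] the sets $\rho(I_F)$ are distinct, pairwise weakly separated members of $\cP$;
\item[(b)] $\rho$ preserves the cyclic order of $a,b,c$ whenever $K\cup a$, $K\cup b$, $K\cup c$ are three distinct face labels of $\bG$.
\end{itemize}
Let $\Sigma^\rho(\bG)$ consist of the quiver of $\bG$ and the functions $\Delta_{\rho(I_F)}$. For a matrix $v=(v_1,\dots,v_n)$ with all $\Delta_{\rho(I_a)}(v)\neq0$, the \emph{twist} $\tau_\rho(v)$ is the $m\times n'$ matrix whose columns $y_a$ satisfy
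\[
\langle y_a,v_{\rho(b)}\rangle=\delta_{ab}\qquad\text{for all } b\in I_a.
\]
\hfill$\Box$
\end{defn}

For $\rho=\mathrm{id}$ and $\cR=\cP$, this is the Muller-Speyer twist $\tw$. Below, $\Sigma_T(\bG)$ is the target seed of $\bG$, and $\Sigma[U]$ is a seed $\Sigma$ with the vertices in $U$ frozen. The relation $\Sigma_1\preceq\Sigma_2$ says that the two seeds have the same exchange ratios, and the same variables up to frozen variables of $\Sigma_2$; see Definition \ref{def:prec}.

\begin{mainthm}\label{thm:B}
Let $\rho$ be a weakly separated relabeling of $\bG$ in $\cP$. There are a seed $\Sigma$ of $\Pio_\cP$ and a set $U$ of its mutable vertices with the following properties.
\begin{itemize}
\item[(i)] On $\Pi_\cP$, the data $\Sigma^\rho(\bG)$ form a seed, and $\Sigma^\rho(\bG)\preceq\Sigma[U]$.
\item[(ii)] The twist is a dominant rational map $\tau_\rho:\Pi_\cP\dashrightarrow\Pio_\cR$, and it is the Donaldson-Thomas transformation of $\Sigma[U]$. That is, $\tau_\rho^*\Delta_{I_a}=\pm\Delta_{\rho(I_a)}^{-1}$ for all $a$, and there is a reddening sequence $\mu$ of $\Sigma[U]$ such that, up to the signs of the variables,
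\[
\tau_\rho^*\,\Sigma_T(\bG)\preceq\mu(\Sigma[U]).
\]
\item[(iii)] Suppose that $\bG$ has $\dim\Pi_\cP$ faces and that all $\Delta_{\rho(I_a)}$ are units on $\Pio_\cP$. Then $U=\emptyset$, the seeds $\Sigma^\rho(\bG)$ and $\Sigma$ are quasi-equivalent, and $\tau_\rho:\Pio_\cP\to\Pio_\cR$ is an isomorphism.\hfill$\Box$
\end{itemize}
\end{mainthm}

Theorem \ref{thm:B} is proved in Section \ref{sec:twist}. The case $\rho=\mathrm{id}$, $\cR=\cP$ is \cite[Theorem B]{CLSBW}, and we use that case in the proof of (ii). The quasi-equivalence in (iii) does not depend on it. It contains Wu's theorem and the comparison of source and target seeds, see Remark \ref{rmk:FSB}. In (i) and (ii), the necklace need not consist of units, the two strata may have different dimensions, and $\rho$ need not be a permutation. For example, one can take $\rho=\mathrm{id}$ and any pair $\cR\subset\cP$.

The last result concerns the cluster structures of \cite{CGGLSS}. Here cluster monomials are taken up to nonzero scalars.

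\begin{mainthm}\label{thm:C}
Let $\mathsf G$ be a simple algebraic group of simply-laced type. Cluster monomials restrict from each brick variety of $\mathsf G$ to the closure of any of its strata. They also restrict from each Richardson variety in $\mathsf{G}/\mathsf B$ to any Richardson variety that it contains.\hfill$\Box$
\end{mainthm}

Theorem \ref{thm:C} is proved in Section \ref{sec:weaves}.\\

\noindent{\bf Related references}. Our main tool is the freezing operator of Qin \cite{Qin}, which rests on Muller's restriction of scattering diagrams \cite{Mul}. The point of this article is that this operator computes restriction to a stratum, once the seed is well chosen. Twists along general necklaces were introduced in \cite[Definition 5.1]{FSB}, and Lemma \ref{lem:factor} is a form of \cite[Lemma 5.15]{FSB}. Relabeled graphs inside plabic tilings were studied by Farber and Galashin \cite{FG}.\hfill$\Box$\\

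\noindent{\bf Notation}. We fix $0<m<n$ and write $\Gr_{m,n}$ for the affine cone over the Grassmannian. The order $<_a$ on $[n]$ is the cyclic shift that starts at $a$, and $\le_a$ also denotes the induced Gale order on $\binom{[n]}{m}$.\hfill$\Box$

\section{Preliminaries}\label{sec:prelim}

We collect here the results that we cite on cluster algebras, positroids and plabic graphs.

\subsection{Preliminaries on Cluster Algebras}
A \emph{seed} $\Sigma$ consists of algebraically independent elements $(x_i)_{i\in V}$ of a field, a set $V^\uf\subset V$ of mutable vertices, and an integer matrix $B=(b_{ik})_{i\in V,k\in V^\uf}$ with skew-symmetric principal part. All our seeds have $B$ of full column rank. The \emph{exchange ratios} are $\hy_k=\prod_ix_i^{b_{ik}}$. Let $M(\Sigma)$ be the group of Laurent monomials in the $x_i$, and $M^\fr(\Sigma)$ the subgroup generated by the frozen variables. Replacing $B$ by $-B$ inverts the exchange ratios and changes no cluster.

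A \emph{subseed} is given by sets $K\subset Z\subset V$ such that each $k\in K$ is mutable and its column is supported on $Z$. Its variables are $(x_i)_{i\in Z}$ and its mutable set is $K$. Passing to a subseed commutes with mutation in $K$. The \emph{freezing} $\Sigma[U]$ is the case $Z=V$, $K=V^\uf\setminus U$.

\begin{defn}[cf. \cite{Fra}]\label{def:prec}
For two seeds in the same field, write $\Sigma\preceq\Sigma'$ if $M^\fr(\Sigma)\subset M^\fr(\Sigma')$ and there is a bijection of mutable vertices under which $\hy_k=\hy'_k$ and $x_k\in x'_k\,M^\fr(\Sigma')$. The seeds are \emph{quasi-equivalent} if in addition $M^\fr(\Sigma)=M^\fr(\Sigma')$.\hfill$\Box$
\end{defn}

If $\Sigma\preceq\Sigma'$, then the principal parts agree and $\mu_k\Sigma\preceq\mu_k\Sigma'$, as the mutation formulas show. So quasi-equivalent seeds have the same cluster monomials, with the same compatibility relation.

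Fix an initial seed $\Sigma$. We use the following facts \cite{FZ4,DWZ,NZ,GHKK}. Each cluster monomial has the form
\[
z=x^{g(z)}\,p_z(\hy),\qquad g(z)\in\bZ^V,
\]
where $p_z$ is a polynomial with constant term $1$, and $z$ is determined by its \emph{$g$-vector} $g(z)$. For each seed $\Sigma'$ in the mutation class, the $g$-vectors $g_i$ of its variables form a basis of $\bZ^V$. Thus $g$ extends to a group isomorphism $M(\Sigma')\to\bZ^V$. The \emph{$c$-vectors} $c_k\in\bZ^{V^\uf}\subset\bZ^V$ of $\Sigma'$ satisfy
\begin{equation}\label{eq:duality}
\langle c_k,g_i\rangle=\delta_{ik},\qquad g(\hy'_k)=\sum_ib'_{ik}\,g_i=Bc_k.
\end{equation}

\subsection{Preliminaries on Positroids}
We follow the conventions of \cite[Section 2]{CLSBW}. Let $f$ be the bounded affine permutation of $\cP$. The necklace entry $I_a$ is the reduction modulo $n$ of
\[
\tilde I_a=\{c\in\bZ: f^{-1}(c)<a\le c\}\subset[a,a+n).
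\]
The following facts are in \cite{Pos,Oh,KLS}.
\begin{itemize}
\item[(P1)] We have $\cP=\{I: I\ge_aI_a\text{ for all }a\}$. The cone $\Pi_\cP$ is cut out by the $\Delta_I$ with $I\notin\cP$, and $\Pio_\cP$ is the locus in it where all $\Delta_{I_a}\neq0$.
\item[(P2)] The cone $\Pi_\cP$ is irreducible. Away from the origin it is normal, and it is the disjoint union of the $\Pio_\cQ$ with $\cQ\subset\cP$. The inclusion order on positroids is graded by dimension.
\item[(P3)] A matrix, with columns extended periodically, lies in $\Pio_\cP$ if and only if for all $i\le j$ its columns $i,\dots,j$ have rank $\#\{a\in[i,j]:f(a)>j\}$.
\end{itemize}

\subsection{Preliminaries on Reduced Plabic Graphs}
All plabic graphs are reduced. Let $\cC(\bG)$ be the set of target labels of $\bG$; we identify faces with their labels. Sets $I,J$ are \emph{weakly separated} if no four cyclically ordered elements alternate between $I\setminus J$ and $J\setminus I$. The \emph{weight} of $\Delta_I$ is the indicator vector of $I$ in $\bZ^n$. Let $\bG$ be a graph for $\cP$.
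\begin{itemize}
\item[(G1)] \cite{Sco,GL} The ring $\bC[\Pio_\cP]$ is the cluster algebra of $\Sigma_T(\bG)$, whose mutation class does not depend on $\bG$. Its exchange ratios have weight zero.
\item[(G2)] \cite{Sco,FZ2} The cluster variables of the top stratum lie in $\bC[\Gr_{m,n}]$. In each seed, an element of $\bC[\Gr_{m,n}]$ is a Laurent polynomial with no frozen variable in its denominator.
\item[(G3)] \cite{OPS} The set $\cC(\bG)\subset\cP$ is weakly separated. Each weakly separated collection in $\binom{[n]}{m}$ is contained in $\cC(\bH)$ for some graph $\bH$ of the top stratum.
\item[(G4)] \cite{OPS} An arrow with a mutable endpoint joins labels $K\cup a$ and $K\cup b$, and there is a third label $K\cup c$. For any such third label, the cyclic order of $a,b,c$ determines the direction of the arrow, by a rule independent of $\bG$.
\end{itemize}
Fact (G4) holds because the arrows run along the boundaries of the white cliques of the plabic tiling.

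\section{Freezing and Restriction to a Divisor}\label{sec:freeze}

This section gives a criterion, Lemma \ref{lem:divisor}, for cluster monomials to restrict to a divisor. We apply it to plabic graphs in Section \ref{sec:restrict} and to weaves in Section \ref{sec:weaves}.

\subsection{The freezing operator}
Let $U$ be a set of mutable vertices of the initial seed $\Sigma$. For a cluster monomial $z$, define
\[
\frz_U(z)=x^{g(z)}\,p_z(\hy)\big|_{\hy_l=0\ \text{for}\ l\in U}.
\]

\begin{prop}\label{prop:freeze}
For each seed $\Sigma'$ in the mutation class of $\Sigma$, there is a seed $\Sigma''$ in the mutation class of $\Sigma[U]$ such that:
\begin{itemize}
\item[(a)] $\frz_U$ sends each cluster monomial of $\Sigma'$ to a cluster monomial of $\Sigma''$ with the same $g$-vector;
\item[(b)] each $c$-vector of $\Sigma'$ that vanishes on $U$ is a $c$-vector of $\Sigma''$.
\end{itemize}
\end{prop}

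Part (a) is due to Qin \cite{Qin}. Since we also need (b), the proof is recalled in Appendix \ref{app}. Note that $\frz_U$ is injective, because it preserves $g$-vectors.

\subsection{A criterion for restriction}

\begin{lem}\label{lem:divisor}
Let $D\subset X$ be a prime divisor at whose generic point $X$ is normal, and let $\nu$ be its valuation. Suppose that $X$ and $D$ carry cluster structures. Let $\Sigma$ be a seed of $X$, let $U$ be a set of its mutable vertices, and let $\Sigma^-\preceq\Sigma[U]$ be a seed in $\bC(X)$. Assume that:
\begin{itemize}
\item[(a)] the variables of $\Sigma^-$ have valuation zero, and $\Sigma^-$ restricts to a seed of the cluster structure of $D$;
\item[(b)] these variables and one more element $t$ form a basis of $M(\Sigma)$, and $\nu(t)\ne0$;
\item[(c)] the numbers $\nu(\hy_l)$, $l\in U$, are all positive or all negative.
\end{itemize}
Then cluster monomials restrict from $X$ to $D$.
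\end{lem}

\begin{proof}
Reversing all arrows if necessary, we may assume that $\nu(\hy_l)>0$ for $l\in U$. The other exchange ratios of $\Sigma$ are those of $\Sigma^-$, so they have valuation zero. We may also assume that $\nu(t)>0$. After multiplying $t$ by a Laurent monomial in the mutable variables of $\Sigma^-$, we have $t\in M^\fr(\Sigma[U])$. By (b), $t$ and the frozen variables of $\Sigma^-$ then generate $M^\fr(\Sigma[U])$. Hence $\Sigma[U]$ is quasi-equivalent to $\Sigma^-$ with $t$ added as an isolated frozen variable.

Let $z$ be a cluster monomial of $X$, and expand it in $\Sigma$. By Proposition \ref{prop:freeze}, we have $\frz_U(z)=t^dz^-$, where $d\in\bZ$ and $z^-$ is a cluster monomial in the mutation class of $\Sigma^-$. Every term of $\frz_U(z)$ has valuation $d\nu(t)$, and every other term of $z$ has larger valuation. By (a), $z^-$ restricts to a cluster monomial of $D$, so $\nu(z^-)=0$ and $\nu(z)=d\nu(t)$.

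Thus $z$ is regular at the generic point of $D$ exactly when $d\geq0$. Its restriction is zero if $d>0$, and is $z^-|_D$ if $d=0$. This proves (R1). Property (R2) holds because one seed $\Sigma''$ in Proposition \ref{prop:freeze} serves for all monomials of $\Sigma'$. Property (R3) follows from the injectivity of $\frz_U$.
\end{proof}

\begin{rmk}\label{rmk:transitive}
The property in Definition \ref{def:restrict} is transitive along chains $Y'\subset Y\subset X$. Indeed, a function regular at the generic point of $Y'$ is regular at the generic point of $Y$, and its restriction to $Y$ is regular at the generic point of $Y'$.\hfill$\Box$
\end{rmk}

\section{Cluster Monomials on Positroid Strata}\label{sec:restrict}

In this section we prove Theorem \ref{thm:A}. We first restrict from the Grassmannian, in Proposition \ref{prop:Gr}. That result then supplies the seed needed in Lemma \ref{lem:divisor} for an arbitrary boundary divisor.

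\subsection{Extending a plabic graph by bridges}

\begin{lem}\label{lem:bridge}
Let $\bG$ be a plabic graph for $\cP$. There are plabic graphs $\bG=\bG_0,\dots,\bG_s$, with positroids $\cP=\cP_0\subset\dots\subset\cP_s=\binom{[n]}m$, such that for $1\le j\le s$:
\begin{enumerate}
\item $\cC(\bG_j)=\cC(\bG_{j-1})\cup\{J_j\}$, where $J_j\notin\cP_{j-1}$.
\item Each interior face of $\bG_{j-1}$ is an interior face of $\bG_j$, and its column is unchanged, with entry $0$ at $J_j$.
\item The graph $\bG_j$ has at most one other interior face $k_j$. The column of $k_j$ has entry $\epsilon$ at $J_j$, where $\epsilon=\pm1$ depends only on the orientation convention for quivers.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cP\neq\binom{[n]}m$, then $f$ is not a translation, so $f(i)>f(i+1)$ for some $i$. Add a bridge between the legs at $i$ and $i+1$, with an empty vertex on leg $i$ and a solid vertex on leg $i+1$. A lollipop on one of these legs has that same color, and is used as the end of the bridge. The new graph is reduced, and its bounded affine permutation is $fs_i$ \cite[Section 7]{Lam}. Since $fs_i$ has smaller length than $f$, repeating this step reaches the top stratum.

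The two strands that start at $i$ and $i+1$ exchange their sources, and no target changes. The bridge cuts a new boundary face $J$ off an old boundary face $F_0$, and all old faces keep their target labels. The necklace changes only in position $i+1$, where $J$ is obtained from $\tilde I_{i+1}$ by replacing $f(i)$ with $f(i+1)$. Since $i+1\le f(i+1)<f(i)\le i+n$, we get $J<_{i+1}I_{i+1}$. By (P1), the positroid grows and $J$ is not in the old one. This proves (1).

The neighborhoods of the old interior faces are untouched, which proves (2). Only $F_0$ can become interior. If it does, it meets $J$ along the bridge alone, and the colors of the bridge fix the direction of the arrow. This proves (3).
\end{proof}

In particular, $\Sigma_T(\bG)$ is the restriction of a subseed of $\Sigma_T(\bG_s)$. The columns of the $k_j$ are triangular with respect to the rows $J_j$, and this has the following consequences.

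\begin{lem}\label{lem:linear}
Let $B_0$ be the exchange matrix of $\bG_s$.
\begin{itemize}
\item[(a)] For a rational vector $c$, the vector $B_0c$ is supported on $\cC(\bG)$ if and only if $c$ is supported on the interior faces of $\bG$.
\item[(b)] Every seed of every positroid stratum has full rank and primitive columns.
\item[(c)] Every element of $M(\Sigma_T(\bG))$ of weight zero has a positive power that is a Laurent monomial in the exchange ratios.
\end{itemize}
\end{lem}

\begin{proof}
If $j$ is maximal with $c_{k_j}\ne0$, then the entry of $B_0c$ at $J_j$ is $\epsilon c_{k_j}\neq0$. Together with Lemma \ref{lem:bridge}.(2), this proves (a).

For (b), start Lemma \ref{lem:bridge} from a graph made of lollipops. Then every interior face of $\bG_s$ is some $k_j$, so $B_0$ has full rank and primitive columns. Both properties are preserved by mutation and by passing to subseeds.

For (c), the weights of the faces of $\bG_s$ span $\mathbb Q^n$, because every Pl\"ucker coordinate is a Laurent polynomial in them. The graph $\bG_s$ has $n$ boundary faces. Hence the weight-zero subspace of $\mathbb Q^{\cC(\bG_s)}$ has dimension equal to the number of columns of $B_0$. By (G1) and (b), these columns span it. Now apply (a).
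\end{proof}

\subsection{Restriction from the Grassmannian}

\begin{prop}\label{prop:Gr}
Let $S$ be a seed of $\Gr_{m,n}$, and let $K\subset Z$ define a subseed none of whose variables vanishes identically on $\Pi_\cP$. There is a seed $\Sigma$ of $\Pio_\cP$ such that:
\begin{itemize}
\item[(i)] the restrictions of the $x_i$, $i\in Z$, are cluster monomials of $\Sigma$ and are part of a basis of $M(\Sigma)$;
\item[(ii)] the restricted subseed is $\preceq\Sigma[U]$ for some set $U$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\bG$ and $\bG_0,\dots,\bG_s$ as in Lemma \ref{lem:bridge}. The statement is unaffected by reversing all arrows, so assume that $\epsilon=1$. Take $S_0=\Sigma_T(\bG_s)$ as the initial seed, and let $W$ be the set of all the $k_j$.

Let $z$ be a variable of $S$, with $g$-vector $g$. We claim that
\begin{equation}\label{eq:restriction}
z|_{\Pi_\cP}=\begin{cases}\frz_W(z)&\text{if $g$ is supported on $\cC(\bG)$,}\\ 0&\text{otherwise.}\end{cases}
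\end{equation}
Let $z_j$ be obtained from $x^gp_z(\hy)$ by setting $\hy_{k_i}=0$ for all $i>j$. Thus $z_s=z$ and $z_0=\frz_W(z)$. Suppose, by descending induction, that $g$ is supported on $\cC(\bG_j)$ and that $z|_{\Pi_{\cP_j}}=z_j$. Among the exchange ratios occurring in $z_j$, only $\hy_{k_j}$ involves $\Delta_{J_j}$, and it does so with exponent $1$. Therefore
\[
z_j=\Delta_{J_j}^{\,d}\,(L_0+\Delta_{J_j}L_1+\cdots),\qquad d=g_{J_j},\qquad \Delta_{J_j}^{\,d}L_0=z_{j-1},
\]
where the $L_i$ are Laurent polynomials in the variables of $\bG_{j-1}$, and $L_0\neq0$. On $\Pi_{\cP_{j-1}}$, these variables are algebraically independent and $\Delta_{J_j}$ vanishes. By (G2), $z$ is regular on $\Pi_{\cP_j}$. If $d<0$, restricting $\Delta_{J_j}^{-d}z$ would give $L_0=0$. So $d\ge0$. If $d>0$, then $z$ vanishes on $\Pi_{\cP_{j-1}}$, and hence on $\Pi_\cP$. If $d=0$, then $z$ restricts to $z_{j-1}$. This proves \eqref{eq:restriction}.

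The seed $S_0[W]$ is $\Sigma_T(\bG)$ together with the isolated frozen variables $\Delta_{J_1},\dots,\Delta_{J_s}$. Apply Proposition \ref{prop:freeze} to $S$, and delete these isolated variables from the resulting seed. We obtain a seed $\Sigma$ of $\Pio_\cP$.

For $i\in Z$, formula \eqref{eq:restriction} shows that $g_i\in\bZ^{\cC(\bG)}$, and that $x_i|_{\Pi_\cP}$ is the cluster monomial of $\Sigma$ with $g$-vector $g_i$. These $g_i$ are part of a basis of $\bZ^{\cC(\bG_s)}$, so they span a direct summand of $\bZ^{\cC(\bG)}\cong M(\Sigma)$. This proves (i).

Now let $k\in K$, and let $c_k$ be the corresponding $c$-vector of $S$. By \eqref{eq:duality}, $B_0c_k$ is a combination of the $g_i$ with $i\in Z$, so it is supported on $\cC(\bG)$. By Lemma \ref{lem:linear}.(a), $c_k$ vanishes on $W$. By Proposition \ref{prop:freeze}.(b), it is the $c$-vector of a vertex $k'$ of $\Sigma$, and $k\mapsto k'$ is injective.

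We apply \eqref{eq:duality} to both $S$ and $\Sigma$. The exponent of the $k'$-th variable of $\Sigma$ in $x_i|_{\Pi_\cP}$ is $\langle c_k,g_i\rangle=\delta_{ik}$. The restriction of $\hy_k$ and the $k'$-th exchange ratio of $\Sigma$ are elements of $M(\Sigma)$ with the same $g$-vector $B_0c_k$, so they are equal. Thus (ii) holds, where $U$ is the set of mutable vertices of $\Sigma$ not of the form $k'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Part (ii) follows from Proposition \ref{prop:Gr}.(i) and (G3). By Lemma \ref{lem:bridge}, every seed of $\Pio_\cQ$ is the restriction of a subseed of a seed of $\Gr_{m,n}$. Its variables do not vanish on $\Pi_\cP\supset\Pi_\cQ$, so part (i) follows from Proposition \ref{prop:Gr}.(i) and (G2).

For the main assertion, (P2) and Remark \ref{rmk:transitive} allow us to assume that $\Pi_\cQ$ is a divisor in $\Pi_\cP$. Let $\nu$ be its valuation, and let $\bH$ be a plabic graph for $\cQ$. Regard $\Sigma_T(\bH)$ as a subseed of a seed of $\Gr_{m,n}$, and let $\Sigma^-$ be its restriction to $\Pi_\cP$. Proposition \ref{prop:Gr} gives $\Sigma$ and $U$ with $\Sigma^-\preceq\Sigma[U]$. We check the hypotheses of Lemma \ref{lem:divisor}.

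Hypothesis (a) holds by construction. The seed $\Sigma^-$ has $\dim\Pi_\cP-1$ variables, so one element $t$ completes them to a basis of $M(\Sigma)$. As $\Pi_\cQ$ is disjoint from $\Pio_\cP$, some frozen variable of $\Sigma$ vanishes on it. Hence $\nu(t)\ne0$, which gives (b).

For (c), suppose that $y=\prod_{l\in U}\hy_l^{\,a_l}$ has valuation zero. Then $y\in M(\Sigma^-)$, and $y$ has weight zero. By Lemma \ref{lem:linear}.(c) for $\bH$, a power of $y$ is a Laurent monomial in the exchange ratios of $\Sigma^-$. These are the $\hy_k$ with $k\notin U$. Since $\Sigma$ has full rank, all $a_l$ vanish. So the map $\bZ^U\to\bZ$, $a\mapsto\sum a_l\nu(\hy_l)$, is injective. It follows that $U$ is empty or $U=\{l\}$ with $\nu(\hy_l)\neq0$. Thus (c) holds, and Lemma \ref{lem:divisor} completes the proof.\hfill$\Box$

\begin{exmp}
Let $\cP=\binom{[6]}{3}\setminus\{345,156\}$, whose necklace is $(123,234,346,456,256,126)$. A three-term Pl\"ucker relation gives
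\[
\Delta_{135}=\Delta_{145}\,\Delta_{356}\,\Delta_{456}^{-1}\qquad\text{on }\Pio_\cP.
\]
Neither $\Delta_{145}$ nor $\Delta_{356}$ is a unit: they vanish where $v_1\parallel v_5$ and where $v_3\parallel v_5$, respectively. So a cluster variable can restrict to a reducible function, and cluster monomials cannot be replaced by cluster variables in Theorem \ref{thm:A}.\hfill$\Box$
\end{exmp}

\section{Donaldson-Thomas Transformations and Twists along Necklaces}\label{sec:twist}

This section proves Theorem \ref{thm:B}. Throughout, $f$, $I_a$ and $\tilde I_a$ refer to the positroid $\cR$ of $\bG$, on the ground set $[n']$.

\subsection{Summary of ingredients}
We use two results on the twist $\tw$ of $\Pio_\cR$.
\begin{itemize}
\item[(T1)] \cite[Section 6]{MS} The twist is a bijection on the set of matrices representing points of $\Pio_\cR$, and it induces an automorphism of $\Pio_\cR$.
\item[(T2)] \cite[Theorem B]{CLSBW} There is a reddening sequence $\mu$ such that $\tw^*\Sigma_T(\bG)$ is quasi-equivalent to $\mu(\Sigma_T(\bG))$. Moreover $\tw^*\Delta_{I_a}=\Delta_{I_a}^{-1}$.
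\end{itemize}
The proof has two steps. We first factor $\tau_\rho$ through $\tw$. We then realize $\Sigma^\rho(\bG)$ as a subseed of a seed of the Grassmannian, so that Proposition \ref{prop:Gr} applies.

\subsection{Factoring the twist}
For $b,c\in\bZ$, write $b\lhd c$ if $b<c$ and $f^{-1}(c)<f^{-1}(b)$.

\begin{lem}\label{lem:closed}
Let $I$ be a face label of $\bG$. If $b\lhd c$ and $b\in I$, then $c\in I$, where membership is read modulo $n'$.
\end{lem}

\begin{proof}
Put $a=f^{-1}(b)$. Then $a\le b<c<a+n'$, with $c\in\tilde I_a$ and $b\notin\tilde I_a$. Suppose that $c\notin I$. Since $I\ge_aI_a$, the $<_a$-smallest element $p$ of the symmetric difference of $I$ and $I_a$ lies in $I_a$, and its largest element $q$ lies in $I$. Then $p<_ab<_ac<_aq$ alternate between $I_a\setminus I$ and $I\setminus I_a$. This contradicts (G3).
\end{proof}

\begin{lem}[cf. {\cite[Lemma 5.15]{FSB}}]\label{lem:factor}
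Let $u$ be an $m\times n'$ matrix with $\Delta_{I_a}(u)\ne0$ for all $a$. Define $y$ by $\langle y_a,u_b\rangle=\delta_{ab}$ for $b\in I_a$. Then $y\in\Pio_\cR$, and $w=\tw^{-1}(y)$ satisfies $\Delta_I(w)=\Delta_I(u)$ for all $I\in\cC(\bG)$.
\end{lem}

\begin{proof}
Extend all matrices periodically. For $i\le j$, set
\[
A=\{a\in[i,j]:f(a)>j\},\qquad N=\{c>j: f^{-1}(c)<i\}.
\]
Then $\tilde I_{j+1}=f(A)\sqcup N$, so $|A|+|N|=m$. For $a\in[i,j]$ we have $N\subset\tilde I_a\setminus\{a\}$. Hence $y_i,\dots,y_j$ annihilate the independent vectors $u_c$, $c\in N$.

For $a'<a$ in $A$, we have $f(a')\in\tilde I_a\setminus\{a\}$, so $\langle y_a,u_{f(a')}\rangle=0$. Also $\langle y_a,u_{f(a)}\rangle\neq0$, because both $\tilde I_a$ and $\tilde I_{a+1}=(\tilde I_a\setminus a)\cup f(a)$ index bases. So the $y_a$ with $a\in A$ are independent. We conclude that $y_i,\dots,y_j$ have rank $|A|$, and that their annihilator is spanned by the $u_c$ with $c\in N$. By (P3), $y\in\Pio_\cR$.

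Suppose that $f(b)\ne b$. Since $\tw(w)=y$, the vector $w_b-u_b$ is annihilated by every $y_a$ with $f^{-1}(b)<a\le b$. Taking $i=f^{-1}(b)+1$ and $j=b$ above gives
\[
w_b\in u_b+\mathrm{span}(u_c: b\lhd c).
\]
A face label $I$ contains no fixed point of $f$, and it is closed under $\lhd$ by Lemma \ref{lem:closed}. The quantity $c-f^{-1}(c)$ is periodic and increases strictly along $\lhd$. So the columns of $w$ indexed by $I$ are obtained from those of $u$ by a unitriangular transformation.
\end{proof}

\subsection{Relabeled graphs as subseeds}
For an $m\times n$ matrix $v$, let $v^\rho$ be the matrix with columns $v_{\rho(1)},\dots,v_{\rho(n')}$. For each face $F$ of $\bG$, put $x_F=\Delta_{\rho(I_F)}$, and define the sign $\varepsilon_F$ by $\Delta_{I_F}(v^\rho)=\varepsilon_F\,x_F(v)$. Let $(b_{EF})$ be the exchange matrix of $\bG$.

\begin{lem}\label{lem:subseed}
The data $\Sigma^\rho(\bG)$ form a subseed of a seed of $\Gr_{m,n}$. For each interior face $F$, we have $\prod_E\varepsilon_E^{b_{EF}}=1$.
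\end{lem}

\begin{proof}
By (G3), some plabic seed $S$ of $\Gr_{m,n}$ contains all the $x_E$. Fix an interior face $F$, let $M_+$ and $M_-$ be its two exchange monomials in $\bG$, and put $\eta=\prod_E\varepsilon_E^{b_{EF}}$. By Lemma \ref{lem:bridge} and (G2), $\Delta_{I_F}$ divides $M_++M_-$ in $\bC[\Gr_{m,n'}]$. Pulling back along $v\mapsto v^\rho$ shows that
\[
z=\frac{M_+(x)+\eta M_-(x)}{x_F}\in\bC[\Gr_{m,n}].
\]
The numerator is nonzero and does not involve $x_F$. By (G2), $x_F$ is mutable in $S$.

Since $z$ is Laurent in the seed $\mu_F(S)$, the exchange binomial of $x_F$ in $S$ divides $M_+(x)+\eta M_-(x)$ in the Laurent ring of the remaining variables. The latter binomial is irreducible in this ring, because the column $(b_{EF})_E$ is primitive by Lemma \ref{lem:linear}.(b). The two binomials therefore agree up to a unit. Hence $\eta=1$, and the column of $x_F$ in $S$ is $\pm(b_{EF})_E$.

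To determine the sign, choose an arrow of $\bG$ at $F$. It joins labels $K\cup a$ and $K\cup b$, and there is a third label $K\cup c$. Their images under $\rho$ are three labels of $S$, and the first two are joined by an arrow. By (G4) and Definition \ref{def:relabel}.(b), the two arrows have the same direction. So the sign is $+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The variables $x_F$ do not vanish on $\Pi_\cP$, by Definition \ref{def:relabel}.(a). Lemma \ref{lem:subseed} and Proposition \ref{prop:Gr} give $\Sigma$ and $U$ as in (i). They also show that the $x_F$ are cluster monomials of $\Sigma$ and are part of a basis of $M(\Sigma)$.

For (ii), let $\kappa:\bC(\Pi_\cR)\to\bC(\Pi_\cP)$ be the field embedding with $\kappa(\Delta_{I_F})=x_F$. Let $\varepsilon$ be the automorphism of $\bC(\Pi_\cR)$ that sends $\Delta_{I_F}$ to $\varepsilon_F\Delta_{I_F}$. By Lemma \ref{lem:subseed}, $\varepsilon$ fixes the exchange ratios, so it multiplies each cluster variable by a sign. Apply Lemma \ref{lem:factor} to $u=v^\rho$. It shows that $\tau_\rho$ takes values in $\Pio_\cR$, and that the pullback of $\Delta_{I_F}$ under $\tw^{-1}\circ\tau_\rho$ is $\varepsilon_Fx_F$. Hence $\tau_\rho$ is dominant, and
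\begin{equation}\label{eq:factor}
\tau_\rho^*=\kappa\circ\varepsilon\circ\tw^*.
\end{equation}
By (T2), we get $\tau_\rho^*\Delta_{I_a}=\pm\Delta_{\rho(I_a)}^{-1}$. Also by (T2), the seed $\tau_\rho^*\Sigma_T(\bG)$ is, up to signs, quasi-equivalent to
\[
\kappa\big(\mu(\Sigma_T(\bG))\big)=\mu(\Sigma^\rho(\bG))\preceq\mu(\Sigma[U]).
\]
The seeds $\Sigma_T(\bG)$ and $\Sigma[U]$ have the same principal part, so $\mu$ is a reddening sequence for $\Sigma[U]$. This proves (ii).

In (iii), the $x_F$ form a basis of $M(\Sigma)$. By (i), the boundary variables then generate $M^\fr(\Sigma[U])$. They are units on $\Pio_\cP$, so every variable indexed by $U$ is a unit. But the inverse of a mutable variable is not Laurent in the adjacent seed. Hence $U=\emptyset$, and $\Sigma^\rho(\bG)$ is quasi-equivalent to $\Sigma$. So $\kappa$ maps $\bC[\Pio_\cR]$ onto $\bC[\Pio_\cP]$. By \eqref{eq:factor} and (T1), $\tau_\rho$ is an isomorphism.\hfill$\Box$

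\begin{rmk}\label{rmk:FSB}
The relabelings of \cite{FSB} satisfy the hypotheses of Theorem \ref{thm:B}.(iii). There $\cP$ is loopless, and $\rho$ is a permutation. It has an affine lift $\tilde\rho$ that appears in a length-additive factorization $f_\cP=\iota\,\tilde\rho^{-1}$ of the bounded affine permutation of $\cP$. The graph $\bG$ has permutation $f=\tilde\rho^{-1}f_\cP\,\tilde\rho=\tilde\rho^{-1}\iota$, of the same length as $f_\cP$. Definition \ref{def:relabel}.(a) and the two hypotheses of (iii) hold by \cite[Theorems 4.14 and 4.21]{FSB}.

For Definition \ref{def:relabel}.(b), note that $f^{-1}=\iota^{-1}\tilde\rho$ is also length-additive. So every inversion $b<c$ of $\tilde\rho$ satisfies $b\lhd c$. If $K\cup a$, $K\cup b$, $K\cup c$ are face labels, then no two lifts of $a,b,c$ are related by $\lhd$, by Lemma \ref{lem:closed}. Thus $\tilde\rho$ is increasing on these lifts, and $\rho$ preserves the cyclic order of $a,b,c$.

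This gives a proof of Wu's theorem \cite{Wu} without categorification. The source seed is one of these relabeled seeds \cite{FSB}, so it also recovers the quasi-equivalence in \cite{CLSBW,Pre}.\hfill$\Box$
\end{rmk}

\section{Demazure Weaves and Richardson Varieties}\label{sec:weaves}

This section proves Theorem \ref{thm:C}. The role of a bridge is played by the last trivalent vertex of an inductive weave. Cluster monomials are taken up to nonzero scalars.

\subsection{Braid varieties and brick varieties}
Let $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ be a positive braid word with Demazure product $\delta=\delta(\beta)$. The \emph{brick variety} $\overline X(\beta)$ consists of the tuples of flags $(\cF_0,\dots,\cF_r)$ in $\mathsf G/\mathsf B$ with $\cF_0=\mathsf B$ and $\cF_r=\delta\mathsf B$, such that $\cF_{j-1}$ and $\cF_j$ are equal or in position $s_{i_j}$. The \emph{braid variety} $X(\beta)$ is the open set where consecutive flags are distinct.

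By \cite{Esc}, $\overline X(\beta)$ is smooth and irreducible, of dimension $r-\ell(\delta)$. It is stratified by the $X(\beta')$, where $\beta'$ runs over the subwords with $\delta(\beta')=\delta$. The closure of such a stratum is $\overline X(\beta')$.

Let $B_i(z)$ be the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ under the $i$th root homomorphism from $\mathrm{SL}_2$. The equations $\cF_j=B_{i_1}(z_1)\cdots B_{i_j}(z_j)\mathsf B$ define regular functions $z_1,\dots,z_r$ on $X(\beta)$. We use two results of \cite{CGGLSS}.
\begin{itemize}
\item[(W1)] The Demazure weaves for $\beta$ give mutation equivalent seeds of full rank, with cluster algebra $\bC[X(\beta)]$. A braid move induces an isomorphism of braid varieties that preserves this structure. So does appending a letter that increases the Demazure product.
\item[(W2)] If $\delta(\sigma_i\gamma)=w_0$, there is a cyclic rotation isomorphism $X(\sigma_i\gamma)\to X(\gamma\sigma_{i^*})$, of the form $(z_1,\dots,z_r)\mapsto(z_2,\dots,z_r,z')$. It is a quasi-cluster transformation \cite[Lemma 3.10 and Section 5]{CGGLSS}.
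\end{itemize}

\subsection{Deleting the last letter}

\begin{lem}\label{lem:last}
Let $\beta=\beta'\sigma_i$ with $\delta(\beta)=\delta(\beta')$. Then cluster monomials restrict from $\overline X(\beta)$ to the divisor $D=\overline X(\beta')$ given by $\cF_{r-1}=\cF_r$.
\end{lem}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be the seeds of the right inductive weaves of $\beta$ and $\beta'$ \cite[Section 4]{CGGLSS}. The first weave is built from the second as follows. One adds a strand of color $i$ on the right, applies braid moves until the old bottom word ends in a strand $e$ of color $i$, and joins $e$ to the new strand at a trivalent vertex $v$. So $\Sigma$ has exactly one new vertex, $v$.

The recursion that defines the cluster variables of a weave propagates downwards and to the right \cite[Section 5]{CGGLSS}. Hence the old variables are given by the same rational expressions in $z_1,\dots,z_{r-1}$ for both words, and the denominators do not vanish identically on $X(\beta')$. The functions $z_1,\dots,z_{r-1}$ are regular along $X(\beta')\subset D$ and restrict to its coordinates. Therefore the old variables of $\Sigma$ restrict to the variables of $\Sigma'$.

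We next compare the matrices. A vertex is mutable exactly when its Lusztig cycle vanishes along the bottom of the weave, and braid moves preserve this condition. The cycle $\gamma_v$ is supported on the edge below $v$, so $v$ is frozen. Every old cycle vanishes on the new strand, and hence also below $v$.

The cycle of a mutable vertex of $\Sigma'$ vanishes on all new edges. Such a vertex stays mutable and keeps its column, with entry $0$ at $v$. Let $U$ be the set of the remaining mutable vertices of $\Sigma$. For $l\in U$ we must have $\gamma_l(e)>0$. The cycles $\gamma_l$ and $\gamma_v$ meet only at $v$, where the local intersection formula gives $b_{vl}=\pm\gamma_l(e)$, with a sign independent of $l$.

Let $\Sigma^-$ be obtained from $\Sigma[U]$ by deleting $v$, and let $t=x_v$. Hypothesis (a) of Lemma \ref{lem:divisor} has been verified. The function $z_r$ is a Laurent polynomial in $\Sigma$, and it has a pole along $D$. So $\nu(t)\neq0$, which gives (b). Finally, $\nu(\hy_l)=b_{vl}\,\nu(t)$ for $l\in U$, which gives (c).
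\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\beta'$ be a subword of $\beta$ with the same Demazure product. All intermediate subwords have this Demazure product too. By Remark \ref{rmk:transitive}, we may assume that $\beta'$ omits one letter. Appending a letter that increases $\delta$ changes neither the stratified brick variety nor, by (W1), the cluster structures. So we may assume that $\delta=w_0$.

In terms of flags, the rotation in (W2) is
\[
(\cF_0,\dots,\cF_r)\longmapsto\big(B_i(z_1)^{-1}\cF_1,\ \dots,\ B_i(z_1)^{-1}\cF_r,\ w_0\mathsf B\big).
\]
The map $z\mapsto B_i(z)^{-1}w_0\mathsf B$ identifies $\bC$ with the set of flags in position $s_{i^*}$ to $w_0\mathsf B$. So the same formula identifies the open set $\{\cF_0\ne\cF_1\}$ of $\overline X(\sigma_i\gamma)$ with the open set $\{\cF_{r-1}\neq\cF_r\}$ of $\overline X(\gamma\sigma_{i^*})$. On each stratum of these open sets, it is the rotation for the corresponding subword.

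Using inverse rotations, move the letters that follow the omitted one to the front of the word. By (W2), this preserves cluster monomials and their compatibility, both on $X(\beta)$ and on $X(\beta')$. The omitted letter is now last, and Lemma \ref{lem:last} proves the first assertion.

For $u\le w$, let $R^\circ_{u,w}=(\mathsf Bw\mathsf B/\mathsf B)\cap(\mathsf B_-u\mathsf B/\mathsf B)$, with closure $R_{u,w}$. Let $\beta$ be a reduced word for $w$ followed by a reduced word for $u^{-1}w_0$. The flag $\cF_{\ell(w)}$ defines a morphism $\overline X(\beta)\to R_{u,w}$, which restricts to an isomorphism $X(\beta)\to R^\circ_{u,w}$. This isomorphism defines the cluster structure on $R^\circ_{u,w}$ \cite[Section 3]{CGGLSS}. By (W1), it does not depend on the reduced words.

If $R_{u',w'}\subset R_{u,w}$, then $u\le u'\le w'\le w$. Choose reduced subwords for $w'$ and $u'^{-1}w_0$ in the two halves of $\beta$. Together they form a subword $\beta'$ whose stratum maps isomorphically onto $R^\circ_{u',w'}$. A function regular at the generic point of $R_{u',w'}$ pulls back to a function regular at the generic point of $\overline X(\beta')$, with the same restriction. So the second assertion follows from the first.\hfill$\Box$

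\appendix
\section{Freezing via Scattering Diagrams}\label{app}

We prove Proposition \ref{prop:freeze}, following \cite{Mul,Qin}. Let $\mathfrak D$ be the cluster scattering diagram of $\Sigma$ in $\mathbb R^V$. We use these results of \cite[Sections 1--4]{GHKK}.
\begin{itemize}
\item[-] Up to equivalence, $\mathfrak D$ is the unique consistent diagram whose incoming walls are the $(e_k^\perp,1+\hy_k)$, $k\in V^\uf$.
\item[-] Each seed $\Sigma'$ has a chamber $C(\Sigma')=\{g:\langle c_k,g\rangle\ge0\text{ for all }k\}$, whose interior meets no wall. Its facet in $c_k^\perp$ carries the function $1+\hy^{|c_k|}$, and is shared with $C(\mu_k\Sigma')$.
\item[-] The lattice points $g\in C(\Sigma')$ are the $g$-vectors of the cluster monomials of $\Sigma'$. Such a monomial is the image of $x^g$ under the path-ordered product from $C(\Sigma')$ to $C(\Sigma)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:freeze}]
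Set $\hy_l=0$ for $l\in U$ in all wall functions, and discard the walls that become trivial. The resulting diagram $\mathfrak D_U$ is consistent and has the incoming walls of $\Sigma[U]$. By uniqueness, it is the scattering diagram of $\Sigma[U]$.

We claim that each $C(\Sigma')$ lies in the chamber of some seed $\Sigma''$ of $\Sigma[U]$. This is clear for $\Sigma'=\Sigma$. Suppose that $C(\Sigma')\subset C(\Sigma'')$. A general point of the facet shared by $C(\Sigma')$ and $C(\mu_k\Sigma')$ lies either in the interior of $C(\Sigma'')$ or in the relative interior of one of its facets. So the interior of $C(\mu_k\Sigma')$ meets the interior of $C(\Sigma'')$ or of an adjacent seed chamber of $\mathfrak D_U$. It is connected and meets no wall of $\mathfrak D_U$, so it is contained in that chamber. The claim follows by induction.

Setting $\hy_l=0$ for $l\in U$ turns path-ordered products of $\mathfrak D$ into those of $\mathfrak D_U$. This proves (a). If $c_k$ vanishes on $U$, then the facet of $C(\Sigma')$ in $c_k^\perp$ keeps its nontrivial function in $\mathfrak D_U$. It therefore lies in a facet of $C(\Sigma'')$. The primitive inner normals of the two facets agree, which proves (b).
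\end{proof}

\end{document}
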